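\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A direct proof of partial regularity for a surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the conditional regularity theorem of O\.za\'nski \& Robinson for the equation $u_t+u_{xxxx}+\p_{xx}u_x^2=0$. All three of its criteria follow from one decay inequality for the scaled local energy. This inequality is obtained directly, from the local energy inequality and a convolution with the truncated biharmonic heat kernel, and no blow-up or compactness argument is involved. The proof is local and gives every H\"older exponent below $1$. The known bounds on the box-counting dimension and the parabolic Hausdorff measure of the singular set follow.
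\end{abstract}

\section{Introduction}

The subject of this paper is the surface growth model (SGM)
\begin{equation}\label{SGM}
u_t+u_{xxxx}+\p_{xx}u_x^2=0
\end{equation}
in one space dimension, usually posed on the torus $\T$.

The work of Bl\"omker \& Romito \cite{BR09,BR12} showed that the theory of \eqref{SGM} runs parallel to that of the three-dimensional Navier--Stokes equations. O\.za\'nski \& Robinson \cite{OR} extended the parallel to the partial regularity theory of Caffarelli, Kohn, \& Nirenberg \cite{CKN}. Our aim is to give a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{main}
For each $\beta\in(0,1)$ there are $\eps_0,\eps_1>0$ such that the following statements hold whenever $u$ is a suitable weak solution of the SGM in a cylinder $Q(z,R)$, $z=(x,t)$.
\begin{enumerate}
\item[(i)] If $r\le R$ and
\[
\frac1{r^2}\int_{Q(z,r)}|u_x|^3\le\eps_0,
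\]
then $u$ is $\beta$-H\"older continuous in $Q(z,r/2)$.
\item[(ii)] If at least one of the conditions
\[
\limsup_{r\to0}\frac1r\int_{Q(z,r)}u_{xx}^2\le\eps_1,\qquad
\limsup_{r\to0}\Big\{\esssup_{|s-t|<r^4}\frac1r\int_{B_r(x)}u(s)^2\Big\}\le\eps_1
\]
holds, then $u$ is $\beta$-H\"older continuous in $Q(z,\rho)$ for some $\rho>0$.
\end{enumerate}
\end{theorem}

The terms used here are defined in Sections \ref{sec:notation} and \ref{sec:sws}. The statement contains Theorem 1.1 of \cite{OR}; neither periodicity nor a bound on $r$ is required. For a suitable weak solution on $\T\times(0,\infty)$, let $S$ be the set of points that have no neighbourhood in which $u$ is H\"older continuous. The covering arguments of \cite{OR}, which we recall in Corollaries \ref{cor:box} and \ref{cor:haus}, then give
\[
d_B(S\cap K)\le 7/6\quad\text{for compact }K\subset\T\times(0,\infty),\qquad\mathcal P^1(S)=0.
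\]

In \cite{OR} part (i) is proved by contradiction, following Lin \cite{Lin} and Ladyzhenskaya \& Seregin \cite{LS}. A sequence of rescaled solutions is shown to be compact, by a parabolic Poincar\'e inequality and the Aubin--Lions lemma, and an interior regularity theorem is applied to its limit. Each criterion in (ii) is then reduced to (i) by a further iteration of its own. The later proofs that we know of also rest on compactness. Burczak, O\.za\'nski, \& Seregin \cite{BOS} use a finer blow-up to strengthen the conclusion of (i) to smoothness. Wang, Huang, Wu, \& Zhou \cite{WHWZ} use blow-up for more general nonlinearities. Cheng, Li, \& Wei \cite{CLW} treat the forced equation by means of an approximation lemma, itself proved by contradiction.

We replace this scheme by a single inequality. Let $A(r)$ and $E(r)$ be the two parts of the scaled local energy, defined in \eqref{AE}, and let $\Phi=A+E$. We show that for $0<\theta\le1/4$
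\begin{equation}\label{key}
\Phi(\theta r)\le C_*\Big(\theta^2+\theta^{-5}\big(m+m^{1/2}\big)\Big)\Phi(r),\qquad m:=\min\{A(r),E(r)\},
\end{equation}
where $C_*$ is an absolute constant. So $\Phi$ decays as soon as \emph{either} of its parts is small. In (ii) this is the hypothesis, and in (i) it holds at the first scale and then persists.

Two observations lead to \eqref{key}. The first concerns the biharmonic heat kernel. As noted in \cite{OR}, it changes sign, and so it cannot serve as a test function in the local energy inequality. Its sign is irrelevant in a convolution, however, and in one dimension its second derivative is bounded by the integrable function $Ct^{-3/4}$. This is all the linear theory that we need. The second is that each nonlinear term can be estimated in two ways at a fixed time: as it stands, which produces a factor $\|u\|$, or after moving one derivative, which produces a factor $\|u_{xx}\|$. Keeping the better of the two estimates gives the minimum in \eqref{key}.

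The individual tools are classical. Truncating a fundamental solution is the textbook route to hypoellipticity (H\"ormander \cite[Section 4.4]{H}). For the Navier--Stokes equations, heat potentials were used in local regularity theory by O'Leary \cite{OL} and Kukavica \cite{K}, and direct comparison with the heat equation by Dong \& Gu \cite{DG}. Albritton, Barker, \& Prange \cite{ABP} avoid compactness in a different way, through weak-strong uniqueness. Subtracting a spatial mean from the quadratic term is familiar from the pressure estimates in \cite{CKN}. What we believe to be new is the inequality \eqref{key} and the resulting proof.

Section \ref{sec:sws} recalls suitable weak solutions and puts the local energy inequality in a convenient form. Section \ref{sec:tools} contains the two observations above. We prove \eqref{key} and part (i) in Section \ref{sec:first}, and part (ii) in Section \ref{sec:second}.

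\subsection{Notation}\label{sec:notation}

For $z=(x,t)$ and $z'=(x',t')$ let $d(z,z'):=\max\{|x-x'|,|t-t'|^{1/4}\}$. This is a metric, and its balls are the cylinders
\[
Q(z,r):=B_r(x)\times(t-r^4,t+r^4),\qquad B_r(x):=(x-r,x+r).
\]
H\"older continuity refers to $d$, and is understood after modification on a null set. We abbreviate $Q_r:=Q(0,r)$ and $B:=(-1,1)$, write $\|\cdot\|$ for the norm of $L^2(B)$, and write $g_{z,r}$ for the mean of $g$ over $Q(z,r)$. The letter $C$ denotes absolute constants, and $C_\beta$ constants that depend only on $\beta$.

We work with the quantities
\begin{equation}\label{AE}
A(z,r):=\min_{k\in\R}\ \esssup_{|s-t|<r^4}\frac1r\int_{B_r(x)}(u(s)-k)^2,\qquad
E(z,r):=\frac1r\int_{Q(z,r)}u_{xx}^2,
\end{equation}
\[
\Phi(z,r):=A(z,r)+E(z,r),\qquad Y(z,r):=\frac1{r^2}\int_{Q(z,r)}|u_x|^3,
\]
and omit $z$ when it is fixed. (The minimum is attained, since the function of $k$ is continuous and tends to infinity with $|k|$.) All four are invariant under the scaling $u\mapsto u(\lambda x,\lambda^4t)$ and under addition of constants to $u$. Directly from the definitions,
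\begin{equation}\label{mono}
\Phi(y,\varrho)\le\frac r\varrho\,\Phi(z,r)\qquad\text{if }Q(y,\varrho)\subset Q(z,r).
\end{equation}

\section{Suitable weak solutions}\label{sec:sws}

For $v\in H^2(J)$ and $\varphi\in C_0^\infty(J)$, where $J$ is a bounded interval, set
\begin{equation}\label{flux}
N(v,\varphi):=\int_J\Big(\frac53v_x^3\varphi_x+v_x^2v\varphi_{xx}\Big).
\end{equation}

\begin{definition}[Suitable weak solution]\label{def:sws}
A function $u\in L^\infty(I;L^2(J))\cap L^2(I;H^2(J))$ is a \emph{suitable weak solution} in the cylinder $J\times I$ if it satisfies \eqref{SGM} in the sense of distributions and
\begin{equation}\label{LEI}
\frac12\int u(t)^2\phi(t)+\int^t\!\!\int u_{xx}^2\phi\le\int^t\!\!\int\Big(\frac12(\phi_t-\phi_{xxxx})u^2+2u_x^2\phi_{xx}\Big)-\int^tN(u(s),\phi(s))\dd s
\end{equation}
for every nonnegative $\phi\in C_0^\infty(J\times I)$ and almost every $t\in I$. The time integrals start at the left endpoint of $I$.
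\end{definition}

A suitable weak solution on $\T\times(0,\infty)$ in the sense of \cite{OR}, viewed as a periodic function of $x\in\R$, satisfies this definition in every cylinder contained in $\R\times(0,\infty)$. To see this, use the sum of the translates of $\phi$ by all multiples of the period as a test function on $\T$.

The definition is invariant under translations and scaling. As observed in \cite{OR}, it is also invariant under $u\mapsto u-k$ for $k\in\R$. Indeed, for almost every $t$ we have
\[
\int u(t)\phi(t)=\int^t\!\!\int\big((\phi_t-\phi_{xxxx})u-u_x^2\phi_{xx}\big),\qquad
\int\phi(t)=\int^t\!\!\int(\phi_t-\phi_{xxxx}),
\]
the first identity coming from the equation. Adding $-k$ times the first and $k^2/2$ times the second to \eqref{LEI} gives \eqref{LEI} for $u-k$.

We use \eqref{LEI} only through the next lemma. Fix $\eta\in C_0^\infty(Q_2;[0,1])$ with $\eta=1$ on $Q_1$, and let $\phi^\theta(x,t):=\eta(x/\theta,t/\theta^4)^4$.

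\begin{lemma}[Local energy estimate]\label{lem:energy}
If $u$ is a suitable weak solution in $Q_1$, $0<\theta\le1/2$ and $k\in\R$, then
\[
\Phi(0,\theta)\le\frac C{\theta^5}\int_{Q_{2\theta}}(u-k)^2+\frac C\theta\int_{-1}^1\big|N(u(t)-k,\phi^\theta(t))\big|\dd t.
\]
\end{lemma}

\begin{proof}
Apply \eqref{LEI} to $v:=u-k$ and $\phi:=\phi^\theta$. Since $\phi$ is a fourth power, we have $\phi_{xx}^2\le C\theta^{-4}\phi$; also $|\phi_t|+|\phi_{xxxx}|\le C\theta^{-4}$. Integration by parts and Young's inequality therefore give
\[
2\int v_x^2\phi_{xx}=\int\big(v^2\phi_{xxxx}-2vv_{xx}\phi_{xx}\big)\le\frac12\int v_{xx}^2\phi+\frac C{\theta^4}\int_{B_{2\theta}(0)}v^2.
\]
Absorb the term containing $v_{xx}^2$ into the left-hand side of \eqref{LEI}, take the essential supremum over $t$, and divide by $\theta$.
\end{proof}

\section{A `mean value' inequality and two nonlinear bounds}\label{sec:tools}

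The first lemma says that a solution of the forced linear equation is nearly constant on small cylinders, up to an error controlled by a weak norm of the force.

\begin{lemma}[Mean value inequality]\label{lem:mean}
Let $u\in L^1(Q_1)$ and $f\in L^2((-1,1);L^1(B))$ satisfy $u_t+u_{xxxx}=-f_{xx}$ in $Q_1$ in the sense of distributions. Then there is a number $k$ with $|k|\le C\|u\|_{L^1(Q_1)}$ such that
\[
\int_{Q_\varrho}(u-k)^2\le C\varrho^7\|u\|_{L^1(Q_1)}^2+C\int_{-1}^1\|f(t)\|_{L^1(B)}^2\dd t,\qquad 0<\varrho\le1/2.
\]
\end{lemma}

\begin{proof}
The operator $L:=\p_t+\p_x^4$ has the fundamental solution
\[
G(x,t):=t^{-1/4}F(t^{-1/4}x)\quad(t>0),\qquad G(x,t):=0\quad(t\le0),
\]
where $F$ is the Schwartz function with Fourier transform $\mathrm e^{-\xi^4}$. By the rapid decay of $F$ and its derivatives, $G$ is smooth away from the origin. Fix $\chi\in C_0^\infty(Q_{1/2})$ equal to $1$ near the origin and let $\Gamma:=\chi G$. Then
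\[
L\Gamma=\delta-\omega\quad\text{with }\omega\in C_0^\infty(Q_{1/2}),\qquad|\Gamma_{xx}(x,t)|\le Ct^{-3/4}\quad(t>0).
\]
Since $Q_{1/2}-Q_{1/2}\subset Q_1$, the identity $(L\Gamma)*u=\Gamma*Lu$ (convolution in space and time) holds in $Q_{1/2}$. It reads
\begin{equation}\label{rep}
u=\omega*u-\Gamma_{xx}*f\qquad\text{in }Q_{1/2}.
\end{equation}
The function $\omega*u$ and its first derivatives in $x$ and $t$ are bounded in $Q_{1/2}$ by $C\|u\|_{L^1(Q_1)}$. So $k:=(\omega*u)(0)$ obeys the stated bound, and $|\omega*u-k|\le C\varrho\|u\|_{L^1(Q_1)}$ in $Q_\varrho$. As $|Q_\varrho|=4\varrho^5$, this accounts for the first term in the claim. The second comes from
\[
|(\Gamma_{xx}*f)(x,t)|\le C\int_{-1}^t(t-s)^{-3/4}\|f(s)\|_{L^1(B)}\dd s
\]
and Young's convolution inequality $L^1*L^2\subset L^2$ in the time variable.
\end{proof}

The second lemma involves only functions of $x$. Writing $H:=\|v\|+\|v_{xx}\|$, we use the standard Sobolev and interpolation inequalities on an interval,
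\begin{equation}\label{sob}
\|v\|_{L^\infty(B)}+\|v_x\|_{L^\infty(B)}\le CH,\qquad\|v_x\|^2\le C\|v\|H,\qquad v\in H^2(B)
\end{equation}
(see Adams \& Fournier \cite[Chapters 4 and 5]{AF}).

\begin{lemma}[Bounds on the nonlinear terms]\label{lem:nonlin}
Let $v\in H^2(B)$, $\varphi\in C_0^\infty(B)$ and $f:=v_x^2-\fint_Bv_x^2$. Then
\[
\|f\|_{L^1(B)}\le C\|v\|\,\|v_{xx}\|,\qquad
|N(v,\varphi)|\le C\|\varphi\|_{C^2}\|v\|\,\|v_{xx}\|\big(\|v\|+\|v_{xx}\|\big).
\]
\end{lemma}

\begin{proof}
Estimating the two expressions as they stand, we obtain from \eqref{sob}
\[
\|f\|_{L^1}\le2\|v_x\|^2\le C\|v\|H,\qquad
|N|\le C\|\varphi\|_{C^2}\|v_x\|^2H\le C\|\varphi\|_{C^2}\|v\|H^2.
\]
On the other hand, $f$ has zero mean and $f_x=2v_xv_{xx}$, while integration by parts shows that $N=-2\int v_xv_{xx}(v\varphi)_x$. Hence, by \eqref{sob} again,
\[
\|f\|_{L^1}\le C\|f_x\|_{L^1}\le C\|v_{xx}\|H,\qquad|N|\le C\|\varphi\|_{C^2}\|v_{xx}\|H^2.
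\]
Take the smaller bound in each case, and note that $\min\{\|v\|,\|v_{xx}\|\}\,H\le2\|v\|\,\|v_{xx}\|$.
\end{proof}

\section{The first criterion and the box-counting dimension}\label{sec:first}

\subsection{The one-step estimate}

\begin{proposition}\label{prop:key}
Inequality \eqref{key} holds for every suitable weak solution in $Q(z,r)$ and every $\theta\in(0,1/4]$.
\end{proposition}

\begin{proof}
We may take $Q(z,r)=Q_1$, and we write $A,E,\Phi$ for the values at $r=1$. After subtracting a constant from $u$ we have $\|u(t)\|^2\le A$ for almost every $t$.

\medskip\noindent\emph{Step 1.} We estimate the first term in Lemma \ref{lem:energy}.

Let $f(t):=u_x(t)^2-\fint_Bu_x(t)^2$. The mean does not depend on $x$, so $u_t+u_{xxxx}=-f_{xx}$. By Lemma \ref{lem:nonlin}, $\int_{-1}^1\|f(t)\|_{L^1(B)}^2\dd t\le CAE$. Lemma \ref{lem:mean} now provides $k$ with $|k|\le CA^{1/2}$ and
\[
\int_{Q_{2\theta}}(u-k)^2\le C\theta^7A+CAE.
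\]

\noindent\emph{Step 2.} We estimate the second term and conclude.

We have $\|u(t)-k\|\le CA^{1/2}$ and $\|\phi^\theta(t)\|_{C^2}\le C\theta^{-2}$. So Lemma \ref{lem:nonlin} and the Cauchy--Schwarz inequality give
\[
\int_{-1}^1\big|N(u(t)-k,\phi^\theta(t))\big|\dd t\le\frac C{\theta^2}\int_{-1}^1\big(A\|u_{xx}(t)\|+A^{1/2}\|u_{xx}(t)\|^2\big)\dd t\le\frac C{\theta^2}(AE\Phi)^{1/2}.
\]
Inserting both estimates into Lemma \ref{lem:energy}, we find that
\[
\Phi(\theta)\le C\theta^2A+C\theta^{-5}\big(AE+(AE\Phi)^{1/2}\big).
\]
Since $AE\le m\Phi$, this implies \eqref{key}.
\end{proof}

Given $\beta\in(0,1)$, fix $\theta\in(0,1/4]$ and then $\eps_*\in(0,1]$ so that each of $C_*\theta^2$ and $C_*\theta^{-5}(\eps_*+\eps_*^{1/2})$ is at most $\theta^{2\beta}/2$. With these choices, which we keep from now on, \eqref{key} becomes
\begin{equation}\label{step}
\min\{A(z,r),E(z,r)\}\le\eps_*\quad\Longrightarrow\quad\Phi(z,\theta r)\le\theta^{2\beta}\Phi(z,r).
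\end{equation}

\begin{corollary}\label{cor:holder}
Let $u$ be a suitable weak solution in $Q(z,r)$ with $\Phi(y,r/4)\le\eps_*$ for all $y\in Q(z,r/2)$. Then
\[
|u(y)-u(y')|\le C_\beta\big(d(y,y')/r\big)^\beta\qquad\text{for }y,y'\in Q(z,r/2).
\]
\end{corollary}

\begin{proof}
Take $Q(z,r)=Q_1$ and $y\in Q_{1/2}$. Since $\min\{A,E\}\le\Phi$, induction using \eqref{step} gives $\Phi(y,\theta^n/4)\le\theta^{2\beta n}\eps_*$ for all $n\ge0$. By \eqref{mono} it follows that
\[
\fint_{Q(y,\varrho)}|u-u_{y,\varrho}|^2\le A(y,\varrho)\le C_\beta\varrho^{2\beta},\qquad0<\varrho\le1/4,
\]
and Campanato's lemma (Lemma \ref{lem:camp}) applies.
\end{proof}

\subsection{Conditional regularity in terms of $u_x$}

To prove (i) it remains to show that $\Phi$ is small when $Y$ is. The argument for \eqref{poinc} below goes back to Struwe \cite{S}; for the SGM it appears in \cite[Theorem 3.1]{OR}, and in this short form in \cite{BOS,WHWZ}.

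\begin{lemma}\label{lem:start}
If $u$ is a suitable weak solution in $Q(z,r)$ and $Y(z,r)\le1$, then $\Phi(z,r/2)\le CY(z,r)^{2/3}$.
\end{lemma}

\begin{proof}
Take $Q(z,r)=Q_1$ and write $Y=Y(0,1)$. Fix a nonnegative $\sigma\in C_0^\infty(B)$ with $\int\sigma=1$, and let $\mu(t):=\int u(t)\sigma$. By the equation, $\mu$ has the weak derivative $\mu'=\int(u_x\sigma_{xxx}-u_x^2\sigma_{xx})$, so that $\|\mu'\|_{L^1(-1,1)}\le C(Y^{1/3}+Y^{2/3})\le CY^{1/3}$. If $k$ is the mean of $\mu$ over $(-1,1)$, then almost everywhere in $Q_1$
\begin{equation}\label{poinc}
|u(x,t)-k|\le|u(x,t)-\mu(t)|+|\mu(t)-k|\le\|u_x(t)\|_{L^1(B)}+CY^{1/3}.
\end{equation}
Thus $\|u-k\|_{L^3(Q_1)}\le CY^{1/3}$. Lemma \ref{lem:energy} with $1/2$ in place of $\theta$, the definition \eqref{flux} and H\"older's inequality now yield
\[
\Phi(0,1/2)\le C\int_{Q_1}\big((u-k)^2+|u_x|^3+u_x^2|u-k|\big)\le C(Y^{2/3}+Y)\le CY^{2/3}.\qedhere
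\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If $y\in Q(z,r/2)$ then $Q(y,r/2)\subset Q(z,r)$, and so $Y(y,r/2)\le4\eps_0$. For $\eps_0$ small enough, depending only on $\beta$, Lemma \ref{lem:start} gives $\Phi(y,r/4)\le C(4\eps_0)^{2/3}\le\eps_*$. Now apply Corollary \ref{cor:holder}.
\end{proof}

\subsection{The box-counting dimension of the singular set}

In the two corollaries on $S$ we let $u$ be a suitable weak solution on $\T\times(0,\infty)$, and we use Theorem \ref{main} with $\beta=1/2$. The upper box-counting dimension of a set $X$ is $d_B(X):=\limsup_{\delta\to0}\log n_\delta/\log(1/\delta)$, where $n_\delta$ is the least number of squares of side $\delta$ that cover $X$.

\begin{corollary}[Partial regularity I]\label{cor:box}
If $K\subset\T\times(0,\infty)$ is compact, then $d_B(S\cap K)\le7/6$.
\end{corollary}

\begin{proof}
Combining \eqref{sob} with $\|v_x\|_{L^\infty}^2\le C\|v_x\|H$ gives $\int_B|v_x|^{10/3}\le C\|v\|^{4/3}H^2$, so $|u_x|^{10/3}$ is locally integrable. If $r$ is small and $z\in S\cap K$, then by part (i) and H\"older's inequality
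\[
\eps_0r^2<\int_{Q(z,r)}|u_x|^3\le Cr^{1/2}\Big(\int_{Q(z,r)}|u_x|^{10/3}\Big)^{9/10}.
\]
A maximal disjoint family of such cylinders $Q(z_i,r)$ therefore has $O(r^{-5/3})$ members. The cylinders $Q(z_i,2r)$ cover $S\cap K$, and each is covered by $O(r^{-3})$ squares of side $\delta=r^4$. Hence $n_\delta=O(r^{-14/3})=O(\delta^{-7/6})$.
\end{proof}

\section{The second criterion and the Hausdorff measure}\label{sec:second}

Each of the conditions in part (ii) implies that
\begin{equation}\label{mincond}
\limsup_{r\to0}\ \min\{A(z,r),E(z,r)\}\le\eps_1,
\end{equation}
and this weaker condition is all that we use.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $\eps_1:=\eps_*/2$. By \eqref{mincond} there is $r_0\le R$ such that \eqref{step} applies at $z$ for every $r\le r_0$. Thus $\Phi(z,\theta^nr_0)\le\theta^{2\beta n}\Phi(z,r_0)\to0$, and we can choose $r$ with $\Phi(z,r)\le\eps_*/4$. By \eqref{mono}, $\Phi(y,r/4)\le\eps_*$ for all $y\in Q(z,r/2)$. Corollary \ref{cor:holder} gives the claim with $\rho=r/2$.
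\end{proof}

Theorem \ref{main} is now proved. For its second consequence, recall that a set has one-dimensional parabolic Hausdorff measure $\mathcal P^1$ equal to zero if it can be covered by countably many cylinders whose radii have an arbitrarily small sum.

\begin{corollary}[Partial regularity II]\label{cor:haus}
$\mathcal P^1(S)=0$.
\end{corollary}

\begin{proof}
It suffices to consider $S\cap K$ with $K$ compact. This set is Lebesgue null by Corollary \ref{cor:box}, so for any $\delta>0$ it lies in an open set $V$ with $\int_Vu_{xx}^2\le\delta$. By part (ii), each $z\in S\cap K$ is the centre of a cylinder $Q(z,r)\subset V$ with $r<\delta$ and $\int_{Q(z,r)}u_{xx}^2>\eps_1r$. The Vitali covering lemma for the metric $d$ selects disjoint cylinders $Q(z_i,r_i)$ among these such that the $Q(z_i,5r_i)$ cover $S\cap K$. Then $\sum_i5r_i\le5\delta/\eps_1$.
\end{proof}

\section{Conclusion and further discussion}

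The three criteria of \cite{OR} are consequences of the one inequality \eqref{key}. Since no step argues by contradiction, the constants $\eps_0$ and $\eps_1$ can in principle be computed. Condition \eqref{mincond} also shows that the two alternatives in (ii) may be mixed, with $A$ small at some scales and $E$ at the others. We have not reproved the stronger conclusion of \cite{BOS}, that $u$ is smooth under the hypothesis of (i).

We finish with a comment on the criterion involving $u_{xx}$. In the arXiv version of \cite{OR} it is deduced from an interpolation inequality $Y\le c\,\overline A^{5/8}E^{7/8}$, where $\overline A$ is the analogue of $A$ with the spatial mean subtracted at each time. That inequality is obtained by Fourier expansion, and it requires $u$ to be periodic on the interval in question (compare \cite{WHWZ,CLW}). On a general interval a lower-order term is needed, as the stationary solution $u=x$ shows: it has $E=0$ and $Y>0$. The proof above does not use this inequality. The factor $\|u_{xx}\|$ in Lemma \ref{lem:nonlin} comes instead from the structure of the nonlinear terms.

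\appendix
\section{The parabolic Campanato lemma}

We include the usual proof of Campanato's criterion \cite{C}, in the form used above.

\begin{lemma}[Campanato]\label{lem:camp}
Let $\beta\in(0,1)$ and $g\in L^1(Q_1)$. If $\fint_{Q(y,\varrho)}|g-g_{y,\varrho}|\le M\varrho^\beta$ for all $y\in Q_{1/2}$ and $0<\varrho\le1/4$, then, after modification on a null set, $|g(y)-g(y')|\le C_\beta M\,d(y,y')^\beta$ for all $y,y'\in Q_{1/2}$.
\end{lemma}

\begin{proof}
Let $y\in Q_{1/2}$ and $\varrho\le1/4$. Comparing volumes, we see that
\begin{equation}\label{avg}
|g_{y',\varrho'}-g_{y,\varrho}|\le32M\varrho^\beta\qquad\text{if }Q(y',\varrho')\subset Q(y,\varrho)\text{ and }\varrho'\ge\varrho/2.
\end{equation}
Taking $y'=y$ and summing a geometric series shows that $g_{y,\varrho}$ converges as $\varrho\to0$. The limit equals $g(y)$ almost everywhere by the Lebesgue Differentiation Theorem, and we redefine $g$ to be this limit. Then $|g(y)-g_{y,\varrho}|\le C_\beta M\varrho^\beta$. If $d(y,y')\le1/8$, the claim follows from this bound at $y$ and $y'$ together with \eqref{avg} for $\varrho=2\varrho'=2d(y,y')$. In general, divide the segment from $y$ to $y'$ into $8^4$ equal pieces; the endpoints of each are at distance at most $d(y,y')/8\le1/8$.
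\end{proof}

\end{document}
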